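\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{propo}[lem]{Proposition}

\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PPP{{\mathbb P}}
\newcommand\Qbar{\overline{\mathbb Q}}
\newcommand\XX{{\mathcal X}}
\newcommand\height{{\mathrm h}}

\title{Heights of quadratic points on modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Parent has proved, under a conjecture of Brumer on winding quotients, that the quadratic points of $X_0(p)$ with non-rational image in $X_0^+(p)$, and all quadratic points of $X_0(p^2)$, have $j$-height $O(p^5\log p)$. We give a short proof of that theorem. It consists in summing Mumford's inequality over Hecke orbits, with the weights that compute central $L$-values. The bound becomes $O(p^2)$, and no conjecture is needed for large primes $p$.

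\medskip

AMS Mathematics Subject Classification 11G18 (primary), 14G40, 14G05 (secondary).
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime, $g$ the genus of the modular curve $X_0(p)$, $w$ its Fricke involution and $X_0^+(p)=X_0(p)/w$. Faltings' theorems show that $X_0(p)$ has finitely many quadratic points when $p$ is large, but they do not bound the height of those points. The modular jacobian $J_0(p)$ offers another tool: its winding quotient $J_e$, cut out by the newforms $f$ with $L(f,1)\neq0$, has rank zero over $\Q$. Parent \cite{Pa18} turned this fact into a bound $O(p^5\log p)$ for the $j$-height $\height_j$ of quadratic points, under the hypothesis
\begin{equation}\label{brumer}
\dim J_e>\frac{g+2}{3},
\end{equation}
which Brumer's conjecture predicts for all large $p$. The purpose of this article is to reach his result by a simpler route.

Here is the idea. Let $P$ be a quadratic point, $P^\sigma$ its conjugate and $Q=wP^\sigma$. View points as vectors in $J_0(p)(\Qbar)\otimes\R$, with the N\'eron--Tate pairing, and let $\Lambda$ be the real Hecke operator with eigenvalues $L(f,1)$. The finiteness of $J_e(\Q)$ gives
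$$
\langle P,\Lambda P\rangle=\langle P,\Lambda Q\rangle .
$$
Suppose $P$ has large height. Its components along the various newforms then have nearly equal lengths, and the left-hand side is at least about $\zeta(2)\|P\|^2$. On the other hand, $\Lambda$ differs by an operator of small norm from a combination of Hecke correspondences with \emph{positive} coefficients. Mumford's inequality bounds the pairing of two distinct points from above, so it can be summed along such a combination. If $Q\neq P$ the right-hand side comes out below $1.53\,\|P\|^2$, whereas $\zeta(2)>1.64$. (The case where $P$ and $Q$ are $2$- or $3$-isogenous takes a few extra lines.) We obtain the following statement (see Theorem~\ref{final}).

\begin{theo}\label{main}
There are absolute constants $C$ and $p_0$ with the following property. Let $p$ be a prime which is at least $p_0$, or which satisfies~(\ref{brumer}). Let $P$ be a non-cuspidal quadratic point of $X_0(p)$ whose image in $X_0^+(p)$ is not rational, or any non-cuspidal quadratic point of $X_0(p^2)$. Then $\height_j(P)\le Cp^2$.
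\end{theo}

This contains the main theorem of \cite{Pa18}. Hypothesis~(\ref{brumer}) only serves for the finitely many primes below $p_0$. Some restriction is needed there, since $X_0(37)$ has a hyperelliptic involution other than $w$.

Parent's proof intersects two surfaces inside $J_0(p)$. It requires an arithmetic B\'ezout theorem for cubist metrics, bounds for theta functions at the archimedean and bad places, and estimates for the Arakelov invariants of $X_0(p)$. We need none of these, nor any result on the proportion of non-vanishing $L$-values. All our intersections take place on a curve, and the two height inequalities we use are proved below.

Several ingredients are borrowed. From \cite{Pa18} we take the pair $(P,wP^\sigma)$, the idea of applying Mumford's inequality \cite{Mu65} to it, the passage from level $p^2$ to level $p$, and the argument of Lemma~\ref{small}. Proposition~\ref{neron} is a uniform version of N\'eron's comparison of heights on a curve, which underlies the Dem'janenko--Manin method \cite{Ma69}. Its proof uses Green functions supported on discs, as in Bost's work \cite{Bo99}. The pairings $\langle P,T_nQ\rangle$ are those studied by Gross and Zagier \cite{GZ86} for Heegner points. Cutting the integral for $L(f,1)$ far from its centre of symmetry is a standard analytic device (see e.g.\ \cite{Du95}). Garcia-Fritz and Pasten \cite{GP25} have derived height bounds from Mumford's inequality using automorphisms, where we use correspondences.

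One expects much more than a height bound, namely that for large $p$ all quadratic points are cusps or CM points; see Momose \cite{Mo95} for a fixed quadratic field. Turcas \cite{Tu26} has recently deduced this, in every degree, from the Bombieri--Lang conjecture. He also reports Alp\"oge's announcement of proofs of that conjecture and of Serre's uniformity. The present article does not rely on those far deeper statements.

\medskip

Section~2 collects classical facts. Section~3 compares the $j$-height with N\'eron--Tate heights, and Section~4 proves Mumford's inequality with an error term independent of $p$. Section~5 combines the two.

\bigskip

\noindent{\bf Convention.} All implied constants are absolute. A point of a modular curve is \emph{non-special} if it is neither a cusp nor a CM point. Absolute values on a number field $F$ extend the usual ones on $\Q$, and sums $\sum_v$ over the places of $F$ carry the weights $[F_v:\Q_v]/[F:\Q]$.

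\section{Modular curves, their jacobians and adelic divisors}

\subsection{Modular curves}

Let $N$ be squarefree; the levels we need are $p$, $2p$ and $3p$. Write $w$ for the Fricke involution of $X_0(N)$ and $\psi(N)$ for the degree of $j\colon X_0(N)\to\PPP^1$. Let $\height_j(P)$ be the Weil height $\height(j(P))=\sum_v\log^+|j(P)|_v$. If two elliptic curves $E$, $E'$ over $\Qbar$ are linked by an isogeny of degree $n$, then by \cite{Pz19}, Theorem~1.1,
\begin{equation}\label{isog}
|\height(j(E))-\height(j(E'))|\le 10+12\log n .
\end{equation}

\subsubsection{Integral models}

By \cite{DR73}, VI.6 and VII.2, the normalization of $\PPP^1_\Z$ in $X_0(N)$ is a semistable model on which $w$ acts. Its fiber at a prime $\ell\nmid N$ is smooth and irreducible. Its fiber at $\ell\mid N$ has two components, which cross at the supersingular points and are exchanged by $w$. The cusps are sections of the smooth locus, and the completion along $\infty$ is $\mathrm{Spf}\,\Z[[q]]$.

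Given a number field $F$, we denote by $\XX$ the minimal resolution of the base change of this model to $\mathcal O_F$. It is regular and semistable, and its dualizing sheaf is the pull-back of the dualizing sheaf over $\Z$. As a rational section of that sheaf, $dj$ satisfies
\begin{equation}\label{dj}
\mathrm{div}(dj)\le j^*(0)+j^*(1728)+\mathrm{div}(N).
\end{equation}
It is enough to check this over $\Z$. The horizontal part holds because $j$ is unramified outside $0$, $1728$ and $\infty$. Each vertical component meets $\infty$ or $w(\infty)$. The vertical part thus follows from the expansions $dj=j'(q)\,dq$ and $w^*dj=Nq^{N-1}j'(q^N)\,dq$, in which $j'(q)=-q^{-2}+\cdots$ is a unit of $\Z((q))$.

\subsubsection{Discs}\label{discs}

Let $v$ be a place of $F$ and $x\in X_0(N)(F)$. A \emph{disc} centred at $x$ is a subset $\{|t|_v<1\}$ of the complex or Berkovich curve $X_0(N)_v^{\rm an}$, of the following kind. If $v$ is archimedean, $t$ is a holomorphic chart with $t(x)=0$ whose image contains the closed unit disc. If $v$ is finite, the disc is the residue disc of $x$ on $\XX$, and $t$ is a local equation for the section $x$ (which lies in the smooth locus). The \emph{Green function} of the disc is $\log(1/|t|_v)$ inside the disc and $0$ outside.

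Consider an archimedean place. A cusp $c=\gamma\infty$ of width $e_c$, with $\gamma\in\mathrm{SL}_2(\Z)$, is the centre of the disc $\{\gamma z:\mathrm{Im}\,z>2\}\cup\{c\}$, with coordinate $\exp(2\pi i(z-2i)/e_c)$. Call its Green function $\lambda_c$. Let $Y(x)$ be the largest imaginary part of a point $z$ with $j(z)=j(x)$. Then
\begin{equation}\label{cusps}
\log^+|j|=2\pi Y+O(1)=\sum_c e_c\lambda_c+O(1),\qquad \sum_c e_c=\psi(N).
\end{equation}
At a finite place, the locus $|j|_v>1$ is the union of the discs centred at the cusps.

\subsection{Hecke operators and the winding quotient}

Take $N=p$, so that $g=p/12+O(1)$. We endow $V=J_0(p)(\Qbar)\otimes\R$ with the N\'eron--Tate pairing, normalized by $\|x\|^2=\langle x,x\rangle=2\hat\height_\Theta(x)$ for a symmetric theta divisor $\Theta$. For a point $P$ of the curve, the class of $(P)-(\infty)$ in $V$ is again written $P$. Differences of cusps are torsion (Manin--Drinfeld), so this notation is compatible with $w$ and with the Hecke correspondences.

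Let $f=\sum a_n(f)q^n$ run through the $g$ newforms of weight $2$ and level $p$. The Hecke algebra $\T$ is a lattice in $\T\otimes\R=\prod_f\R$, it contains $w$, and it acts on $V$ by self-adjoint operators. This gives an orthogonal decomposition $x=\sum_f x_f$ of every vector, with $T_nx_f=a_n(f)x_f$. One has $|a_n(f)|\le d(n)\sqrt n\le 2n$, where $d(n)$ counts divisors, and $a_{pn}(f)=\pm a_n(f)$. For fixed $n$, the Eichler--Selberg trace formula gives (\cite{Se97}, \S4)
\begin{equation}\label{trace}
\lim_{p\to\infty}\frac1g\sum_f a_n(f)=
\begin{cases}1&\text{if $n$ is a square,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Let $\Lambda\in\T\otimes\R$ have eigenvalues $L(f,1)=\int_0^\infty f(iu/2\pi)\,du$. For $y>0$ put
$$
S(y)=\sum_{n\ge1}\frac{e^{-ny}}{n}\,T_n,\qquad y^*=\frac{4\pi^2}{py}.
$$
Cut the integral at $y$ or at $y^*$, and apply $w$ to the piece adjacent to $0$. This gives
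\begin{equation}\label{afe}
\Lambda=S(y)-wS(y^*)=S(y^*)-wS(y).
\end{equation}

The winding quotient $\pi_e\colon J_0(p)\to J_e$ is the optimal quotient whose differentials are spanned by the $f$ with $L(f,1)\ne0$. The involution $w$ acts on it as $-1$, and $\Lambda$ kills every point of $J_0(p)$ with torsion image in $J_e$. By the theorem of Kolyvagin and Logachev \cite{KL90} (see \cite{Me96}), \emph{the group $J_e(\Q)$ is finite}.

\subsection{Adelic divisors}\label{adelic}

We use Zhang's intersection theory \cite{Zh95} on a curve $X$ over $F$, with rational coefficients. A semipositive adelic divisor $\hat D$ consists of a divisor $D$ and Green functions $G_{\hat D,v}$ on the curves $X_v^{\rm an}$. It has positive curvature measures $\mu_{\hat D,v}$ of mass $\deg D$, and a height function $\height_{\hat D}$, equal to $\sum_vG_{\hat D,v}$ outside $D$. We need three standard facts.

\begin{enumerate}
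\item[(a)] The intersection product is symmetric and bilinear, and (\cite{CT09})
\begin{equation}\label{product}
\hat D\cdot\hat E=\height_{\hat E}(D)+\sum_v\int G_{\hat D,v}\,d\mu_{\hat E,v}.
\end{equation}
\item[(b)] On differences $\hat D-\hat E$ of degree zero, the product is negative semi-definite. This is the Hodge index theorem of Faltings and Hriljac; see \cite{YZ17} for the adelic form.
\item[(c)] Let $\varphi\colon X\to A$ be a non-constant map to an abelian variety, and $L$ a symmetric ample line bundle on $A$ with its canonical metrics. Then $\varphi^*L$ is semipositive, its height function is $\hat\height_L\circ\varphi$, and its self-intersection is non-negative (\cite{Zh95}).
\end{enumerate}

\section{$j$-height and N\'eron--Tate heights}

The point of the next statement is that its error term does not depend on the map.

\begin{propo}\label{neron}
Let $N$ be squarefree and let $\varphi\colon X_0(N)\to A$ be a non-constant map to an abelian variety over $\Qbar$, with $\varphi(\infty)=0$. Let $L$ be symmetric and ample on $A$. For every non-special $P\in X_0(N)(\Qbar)$,
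$$
\frac{\hat\height_L(\varphi(P))}{\deg\varphi^*L}=\frac{\height_j(P)}{\psi(N)}+O\Big(\sqrt{\height_j(P)+\log N}\Big).
$$
\end{propo}

\begin{proof}
Choose a number field $F$ over which everything is defined. We introduce three semipositive adelic divisors of degree one.

The first, $\theta$, represents $\varphi^*L/\deg\varphi^*L$ with its canonical metrics. We have $\theta^2\ge0$, and $\height_\theta$ vanishes at the cusps by the Manin--Drinfeld theorem.

The second, $\xi$, is $j^*(\infty)/\psi(N)$ with Green functions $\log^+|j|_v/\psi(N)$. Its height is $\height_j/\psi(N)$, which is $0$ at the cusps. Its curvature is carried by $|j|_v=1$, so $\xi^2=0$.

The third, $\hat P$, is the divisor $(P)$ with the Green function of a disc $\{|t_v|_v<1\}$ centred at $P$ at each place. To specify the archimedean discs, set
$$
\delta_v=\min(1,|j(P)|_v)\cdot\min(1,|j(P)-1728|_v).
$$
The closed disc of radius $\delta_v/2$ around $j(P)$ contains no branch point of $j$. It therefore lifts to a disc centred at $P$, with coordinate $t_v=2(j-j(P))/\delta_v$.

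\medskip

\noindent\emph{The self-intersection of $\hat P$.} The Green functions of $\hat P$ vanish on the support of its curvature. Using the local parameter $j-j(P)$ to compute the height at $P$, we get
$$
\hat P^2=\height_{\hat P}(P)=\sum_v\log\Big|\frac{dj}{dt_v}(P)\Big|_v .
$$
The absolute value is $\delta_v/2$ at archimedean places. At finite places it is at least $|N|_v\delta_v$, by~(\ref{dj}). Since $\sum_v\log\delta_v=-\height(j(P))-\height(j(P)-1728)$, we obtain
\begin{equation}\label{self}
-\hat P^2\le 2\height_j(P)+\log N+O(1).
\end{equation}

\noindent\emph{The mixed products.} We claim that the integral against $\mu_{\theta,v}$ of the Green function of any disc is at most $1/2$ if $v$ is archimedean, and that $\mu_{\theta,v}$ vanishes on discs if $v$ is finite.

In the first case $\mu_{\theta,v}$ is a probability measure of the form $\frac i2\sum_k\omega_k\wedge\overline{\omega_k}$, with $\omega_k$ holomorphic. Expand each $\omega_k$ in the forms $t^{n-1}dt$, $n\geq1$. The claim follows from Parseval's formula and
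$$
\int_0^1\log(1/r)\,r^{2n-1}dr=\frac1{2n}\int_0^1r^{2n-1}dr .
$$
In the second case, $\varphi$ maps the smooth locus of $\XX$ to the N\'eron model of $A$. A power of $L$ has a cubist extension to that model (\cite{MB85}, II.1.2), which induces the canonical metric. So on a residue disc a power of $\varphi^*L$ has a trivializing section of constant norm, and the curvature is zero there.

As for $\mu_{\xi,v}$, it also vanishes on discs when $v$ is finite, because $\xi$ comes from a divisor on $\XX$. When $v$ is archimedean, $j$ is injective on our disc centred at $P$, so that
$$
0\le\int G_{\hat P,v}\,d\mu_{\xi,v}\le\int_0^1\log^+\frac1{|e^{2\pi is}-j(P)|_v}\,ds=O(1).
$$
Formula~(\ref{product}), together with~(\ref{cusps}) for the first product, now gives
\begin{equation}\label{mixed}
\xi\cdot\theta=O(1),\qquad \hat P\cdot\theta=\height_\theta(P)+O(1),\qquad \hat P\cdot\xi=\height_\xi(P)+O(1).
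\end{equation}

\noindent\emph{Conclusion.} The differences $a=\theta-\xi$ and $b=\hat P-\xi$ have degree zero. By~(\ref{self}) and~(\ref{mixed}),
$$
-a^2\le2\,\xi\cdot\theta=O(1),\qquad -b^2\le O(\height_j(P)+\log N),\qquad a\cdot b=\height_\theta(P)-\height_\xi(P)+O(1).
$$
The Hodge index theorem gives $(a\cdot b)^2\le(-a^2)(-b^2)$, which is the desired estimate.
\end{proof}

\begin{coro}\label{components}
For every non-special $P\in X_0(p)(\Qbar)$ and every newform $f$,
$$
\|P_f\|^2=\frac{2\height_j(P)}{p+1}+O\Big(\sqrt{\height_j(P)+\log p}\Big).
$$
\end{coro}

\begin{proof}
Let $T\in\T$ be non-zero, with eigenvalues $\tau_f$. Apply Proposition~\ref{neron} to $\varphi(x)=T((x)-(\infty))$ and $L=\mathcal O(\Theta)$. The curvature of $\Theta$ is $\frac i2\sum_f\omega_f\wedge\overline{\omega_f}$, where the $\omega_f$ are the orthonormal differentials attached to the newforms. Hence $\deg\varphi^*L=\sum_f\tau_f^2$, while $2\hat\height_L(\varphi(P))=\sum_f\tau_f^2\|P_f\|^2$. The stated estimate thus holds for the quotient of these two sums, uniformly in $T$. As $\T$ is a lattice in $\prod_f\R$, we can let the line $\R T$ tend to the axis of a given $f$.
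\end{proof}

\section{Uniform version of Mumford's inequality}

\begin{propo}\label{mumford}
If $P$ and $R$ are distinct non-cuspidal points of $X_0(p)(\Qbar)$, then
$$
\langle P,R\rangle\le\frac{\height_j(P)+\height_j(R)}{p+1}+O(1).
$$
\end{propo}

\begin{proof}
Let $P$ and $R$ be defined over $F$. For each place $v$, let $G_v$ be the N\'eron function of the divisor $(R)-(\infty)$, that is, its Green function with zero curvature (see \cite{Gr86}). It tends to $+\infty$ at $R$ and to $-\infty$ at the cusp $\infty$. We fix its additive constant by asking that $G_v+\log|j|_v$ vanish at $\infty$. By N\'eron's decomposition of the height pairing, the height defined by the $G_v$ is $-\langle\,\cdot\,,R\rangle$ up to a constant. Our normalization makes that height vanish at $\infty$, so
\begin{equation}\label{local}
\langle P,R\rangle=-\sum_vG_v(P).
\end{equation}
Let $\lambda_v$ be the Green function of the disc centred at $\infty$ described in Section~\ref{discs}. We shall prove that
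\begin{equation}\label{lower}
G_v(P)\ge-\lambda_v(P)-\lambda_v(R)-c_v,
\end{equation}
with $c_v=0$ at finite places and $c_v=4\pi+2\log3$ at archimedean ones, and that every non-cuspidal point $x$ satisfies
\begin{equation}\label{hinfty}
\sum_v\lambda_v(x)\le\frac{\height_j(x)}{p+1}+O(1).
\end{equation}
These three formulas imply the proposition.

\medskip

\noindent\emph{Proof of~(\ref{lower}) at a finite place.} Let $i_v\ge0$ denote the local intersection number of sections of $\XX$, scaled so that $i_v(x,\infty)=\lambda_v(x)$. For $x\in X_0(p)(F_v)$ meeting the component $C_x$ of the fiber,
$$
G_v(x)=i_v(x,R)-\lambda_v(x)+a(C_x).
$$
Here, up to a positive scaling factor, $\sum a(C)C$ is a vertical divisor whose sum with $(R)-(\infty)$ is orthogonal to all components. For $C\neq C_\infty$ this orthogonality gives
$$
\sum_{C'\ne C}\big(a(C')-a(C)\big)\,(C\cdot C')\le0 .
$$
So if $a$ is minimal at such a $C$, it is also minimal at all neighbours of $C$. The fiber being connected, $a$ is minimal at $C_\infty$. Near $\infty$ we have $\lambda_v=\log|j|_v$, so our normalization reads $a(C_\infty)=-\lambda_v(R)$. This proves~(\ref{lower}).

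\medskip

\noindent\emph{Proof of~(\ref{lower}) at an archimedean place.} The coordinate of the disc is $t=e^{4\pi}q$. The function $u=G_v+\lambda_v$ is continuous with values in $\R\cup\{+\infty\}$, and $u(\infty)=-4\pi$. Let $M$ be its minimum on the whole curve and $M'$ its minimum on the circle $|t|=1/3$.

Inside that circle $u$ is superharmonic, so $u\ge M'$. Outside it $G_v$ is superharmonic, so $u\ge G_v\ge M'-\log3$. Hence $M'-M\le\log3$.

Let $k\ge0$ be the classical Green function of the domain $|t|<1$ with pole at $R$, or $k=0$ if $R$ is not in that domain. In both cases $k(\infty)=\lambda_v(R)$. The function $u-k-M$ is harmonic on $|t|<1$, and non-negative by the minimum principle. By Harnack's inequality, its values on $|t|=1/3$ are at least half its value at the centre. Therefore
$$
\log 3\ \ge\ M'-M\ \ge\ \tfrac12\big(-4\pi-\lambda_v(R)-M\big).
$$
So $u(P)\ge M\ge-\lambda_v(R)-4\pi-2\log3$, which is~(\ref{lower}).

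\medskip

\noindent\emph{Proof of~(\ref{hinfty}).} On $\XX$ the polar divisors of $j$ and $j\circ w$ are $(\infty)+p\,(0)$ and $p\,(\infty)+(0)$, where $0=w(\infty)$ is the other cusp. At finite places we thus have
$$
(p^2-1)\lambda_v(x)=p\log^+|j(wx)|_v-\log^+|j(x)|_v .
$$
At archimedean places $Y(wx)\ge Y(x)/p$, because the curves $p$-isogenous to the one with parameter $z$ have parameters $pz$ and $(z+b)/p$, $b\in\Z$. Moreover $Y(wx)=pY(x)$ wherever $\lambda_v(x)>0$. Hence $(p^2-1)\lambda_v(x)\le2\pi(pY(wx)-Y(x))$ for all $x$. Summing over $v$ and using~(\ref{cusps}) and~(\ref{isog}),
$$
(p^2-1)\sum_v\lambda_v(x)\le p\,\height_j(wx)-\height_j(x)+O(p)=(p-1)\height_j(x)+O(p\log p).
$$
Dividing by $p^2-1$ gives~(\ref{hinfty}).
\end{proof}

\section{Height bounds for quadratic points}

\subsection{Sums over Hecke orbits}

In this subsection $P$ is a non-special point of $X_0(p)(\Qbar)$, of any degree, and
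$$
H=\frac{2\height_j(P)}{p+1}.
$$
We write $o(1)$ for a quantity tending to $0$ when \emph{both $p$ and $\height_j(P)/p^2$ tend to infinity}. The rate may depend on the parameter $y$ below, but on nothing else.

Call a point $R$ \emph{comparable} to $P$ if it is non-special and $|\height_j(R)-\height_j(P)|\le30\log p$. By~(\ref{isog}), this holds for the Galois conjugates of $P$ and for their images under $w$. For such an $R$, Corollary~\ref{components} gives
\begin{equation}\label{norms}
\|R_f\|^2=(1+o(1))H\quad\text{for all }f,\qquad \|R\|^2=(1+o(1))\,gH .
\end{equation}

\begin{lem}\label{orbit}
Let $R$ be comparable to $P$. Let $m$ be the least integer prime to $p$ such that $P$ occurs in the divisor $T_m(R)$, with $m=\infty$ if there is none. For fixed $y>0$,
$$
\langle P,S(y^*)R\rangle\le\Big(\frac y2+\frac{\zeta(2)}m+o(1)\Big)\,gH .
$$
\end{lem}

\begin{proof}
For $n$ prime to $p$, the divisor $T_n(R)$ is a sum of $\sigma_1(n)=\sum_{d\mid n}d$ points, indexed by the subgroups of order $n$ of the elliptic curve underlying $R$. Let $r_n$ be the multiplicity of $P$ in it, and put $r_n=0$ if $p\mid n$. As there is no complex multiplication, the isogenies from the curve of $R$ to that of $P$, if any, are the multiples of a single one. So $r_n\le1$, and $r_n=0$ unless $n$ is $m$ times a square. In particular $\sum_n r_n/n\le\zeta(2)/m$.

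We claim that, uniformly in $n\geq1$,
\begin{equation}\label{Tn}
\langle P,T_nR\rangle\le(1+o(1))\,\big(\sigma_1(n)+g\,r_n\big)H .
\end{equation}
Suppose first that $p\nmid n$ and $n\le p^3$. By~(\ref{isog}) and Proposition~\ref{mumford}, each point of $T_n(R)$ other than $P$ contributes at most $H+O(1)$. The point $P$ itself contributes $r_n\|P\|^2$, and~(\ref{Tn}) follows from~(\ref{norms}). Suppose next that $p\mid n$ or $n>p^3$. For large $p$ we then have $|a_n(f)|\le2n/p\le n/g$ for all $f$. So $\langle P,T_nR\rangle\le(n/g)\|P\|\,\|R\|$, which again gives~(\ref{Tn}).

It remains to multiply~(\ref{Tn}) by the positive number $e^{-ny^*}/n$ and to sum, noting that
$$
\sum_{n\ge1}\frac{\sigma_1(n)}n\,e^{-ny^*}=\sum_{d\ge1}\frac1{d\,(e^{dy^*}-1)}\le\frac{\zeta(2)}{y^*}=\frac y2\cdot\frac p{12}
$$
and that $p/12=(1+o(1))g$.
\end{proof}

\begin{propo}\label{large}
There are absolute constants $p_0$ and $C_0$ with the following property. Let $p\ge p_0$, let $P\in X_0(p)(\Qbar)$ be non-special, and let $Q\ne P$ be comparable to $P$. If $\pi_e((P)-(Q))$ is torsion, then $\height_j(P)\le C_0\,p^2$.
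\end{propo}

\begin{proof}
If not, there is a sequence of such triples $(p,P,Q)$ along which $p$ and $\height_j(P)/p^2$ tend to infinity. We argue far enough in that sequence. The torsion hypothesis gives $\Lambda P=\Lambda Q$.

\medskip

\noindent\emph{Lower bound for $\langle P,\Lambda P\rangle$.} Fix $y>0$. By~(\ref{afe}),
$$
\langle P,\Lambda P\rangle=\langle P,S(y)P\rangle-\langle P,S(y^*)wP\rangle .
$$
Since $|a_n(f)|\le2n$, formulas~(\ref{norms}) and~(\ref{trace}) and dominated convergence show that the first term is $\big(\sum_{k\ge1}e^{-k^2y}/k^2+o(1)\big)gH$. All isogenies between the curves of $wP$ and $P$ have degree $p$ times a square, so Lemma~\ref{orbit} applies to the second term with $m=\infty$. Now $\sum_k e^{-k^2y}/k^2-y/2$ tends to $\zeta(2)>1.64$ as $y\to0$. Choosing $y$ small enough, we get
\begin{equation}\label{big}
\langle P,\Lambda P\rangle\ge1.6\,gH .
\end{equation}
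In particular $\Lambda\neq0$, so $J_e\ne0$.

\medskip

\noindent\emph{Isogenies of small degree.} Let $m$ be the integer attached to $R=Q$ in Lemma~\ref{orbit}. We have $m\ne1$ because $Q\ne P$. Suppose that $m$ is $2$ or $3$, and let $\alpha,\beta\colon X_0(mp)\to X_0(p)$ be induced by $z\mapsto z$ and $z\mapsto mz$. There is a point $x_0$ with $\alpha(x_0)=Q$ and $\beta(x_0)=P$. The map
$$
\varphi\colon X_0(mp)\to J_e,\qquad x\mapsto\pi_e\big((\alpha(x))-(\beta(x))\big)
$$
sends $\infty$ to $0$ and $x_0$ to a torsion point. It is not constant, since it pulls a newform $f$ of $J_e$ back to $f(z)-mf(mz)\ne0$. Proposition~\ref{neron} then gives $\height_j(Q)=O\big(p\sqrt{\height_j(Q)+\log p}\,\big)$, that is, $\height_j(Q)=O(p^2)$. This is impossible in our sequence, so $m\ge4$.

\medskip

\noindent\emph{Upper bound for $\langle P,\Lambda Q\rangle$.} This time take $y=\log4$. The eigenvalues of $S(y)$ have absolute value at most $\frac14+2\sum_{n\ge2}4^{-n}=\frac5{12}$. By~(\ref{afe}), Lemma~\ref{orbit} and~(\ref{norms}),
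$$
\langle P,\Lambda Q\rangle=\langle P,S(y^*)Q\rangle-\langle P,wS(y)Q\rangle\le\Big(\log2+\frac{\zeta(2)}4+\frac5{12}+o(1)\Big)gH .
$$
As $\log2+\zeta(2)/4+5/12=1.521\ldots$, this contradicts~(\ref{big}).
\end{proof}

\subsection{Quadratic points on $X_0(p)$ and $X_0(p^2)$}

For the primes below $p_0$ a finiteness statement is enough. We obtain it by Parent's argument with the Hurwitz formula.

\begin{lem}\label{small}
If $p$ satisfies~(\ref{brumer}), only finitely many pairs of distinct points $P,Q$ of $X_0(p)(\Qbar)$ have $\pi_e((P)-(Q))\in J_e(\Q)$.
\end{lem}

\begin{proof}
Inequality~(\ref{brumer}) forces $g\ge\dim J_e\ge2$. In particular $p\neq37$, for which $\dim J_e=1$. Let $A$ be the quotient of $J_e$ by the finite group $J_e(\Q)$, and let $\varphi\colon X_0(p)\to A$ send $x$ to the image of $(x)-(\infty)$. Our pairs satisfy $\varphi(P)=\varphi(Q)$, so it suffices to show that $\varphi$ is birational onto its image.

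That image generates $A$, so its normalization has genus at least $\dim J_e$. By the Hurwitz formula, $\varphi$ has degree at most $(g-1)/(\dim J_e-1)<3$ onto its image. If the degree were $2$, then $\varphi$ would be invariant under an involution of $X_0(p)$. By Ogg's theorem \cite{Og77}, the only involution is $w$ when $g\ge2$ and $p\ne37$. But $\varphi\circ w=-\varphi\ne\varphi$.
\end{proof}

\begin{theo}\label{final}
There is an absolute constant $C$ with the following property. Let $p$ be a prime which is at least $p_0$ or satisfies~(\ref{brumer}), and let $K$ be a quadratic field with non-trivial automorphism $\sigma$. Then $\height_j(P)\le Cp^2$ for
\begin{enumerate}
\item[(a)] every non-cuspidal $P\in X_0(p)(K)$ with $P^\sigma\ne wP$;
\item[(b)] every non-cuspidal $P\in X_0(p^2)(K)$.
\end{enumerate}
\end{theo}

A point with $P^\sigma=wP$ has rational image in $X_0^+(p)$, so this implies Theorem~\ref{main}.

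\begin{proof}
There are finitely many CM $j$-invariants of degree at most $2$, so we may assume that $P$ is non-special.

(a) The point $Q=wP^\sigma$ is comparable to $P$ and distinct from it. Since $w=-1$ on $J_e$,
$$
\pi_e\big((P)-(Q)\big)=\pi_e\big((P)+(P^\sigma)-(0)-(\infty)\big),
$$
which lies in the finite group $J_e(\Q)$. If $p\ge p_0$ we apply Proposition~\ref{large}. By Lemma~\ref{small}, the primes $p<p_0$ satisfying~(\ref{brumer}) account for finitely many points in all, and we enlarge $C$ to cover them.

(b) The point $P$ corresponds to a cyclic isogeny of degree $p^2$, which factors into $p$-isogenies $E_0\to E_1\to E_2$. The two factors define points $P_1$ and $P_2$ of $X_0(p)(K)$. If both satisfied $P_i^\sigma=wP_i$, we would have $j(E_0)^\sigma=j(E_1)$ and $j(E_1)^\sigma=j(E_2)$. Then $E_2\simeq E_0$ would have an endomorphism with cyclic kernel of order $p^2$, hence complex multiplication. So (a) applies to $P_1$ or to $P_2$, and we conclude with~(\ref{isog}).
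\end{proof}

As in \cite{Pa18}, where the conclusion is $\gamma\le10$ under~(\ref{brumer}), one can confront the theorem with isogeny estimates.

\begin{coro}
If $p$ is large enough and $X_0(p^\gamma)$ has a non-special quadratic point, then $\gamma\le4$.
\end{coro}

\begin{proof}
Assume $\gamma\ge2$. The point gives two non-CM elliptic curves $E$, $E'$ over a quadratic field, and the least degree of a geometric isogeny between them is $p^\gamma$. By \cite{GR14}, Th\'eor\`eme~1.4, that degree is $O(\max(1,\height_F(E))^2)$, where the Faltings height satisfies $\height_F(E)\le\height(j(E))/12+O(1)$. Theorem~\ref{final}(b) then gives $p^\gamma=O(p^4)$.
\end{proof}

\end{document}
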